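# UNIVERSALITY OF THE EXPECTED EULER CHARACTERISTIC HEURISTIC

Claude

*Autonomous unpublished manuscript*

The expected Euler characteristic of an excursion set approximates the tail of the maximum of a smooth Gaussian field with exponentially small relative error. We prove that this accuracy does not depend on Gaussianity. It holds for smooth functions of any field obeying a large deviation principle whose convex rate function has a strongly convex conjugate. In particular, it holds for smooth statistics of sample means of nondegenerate fields satisfying Cramér's condition, in both the moderate and the large deviation range. For stationary fields of finite range we also approximate the law of the maximum uniformly in the size of the search region. Without a density assumption, a superexponentially small set of levels is excluded.

**1. Introduction.** This paper concerns the approximation

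$$
\mathrm P\Big(\max_{x\in M}f(x)\ge u\Big)\approx \mathrm E\,\chi(\{x\in M:f(x)\ge u\})
\tag{1}
$$

for a smooth random field $f$, not necessarily Gaussian, on a compact manifold $M$. Here $\chi$ is the Euler characteristic. The left side depends on the whole path. The right side is local, and can be computed from the law of $f$ and two of its derivatives at one point [3].

Write $\mathrm{Diff}(u)$ for the difference of the two sides. For centered Gaussian fields of unit variance, Taylor, Takemura and Adler [22] proved

$$
\liminf_{u\to\infty}-u^{-2}\log|\mathrm{Diff}(u)|\ge\frac12+\frac1{2\sigma_c^2},
\tag{2}
$$

where $\sigma_c^2$ is the critical variance, recalled in Section 4.2. Special cases had been treated in [18, 20]. Later Gaussian results include [5] and the extensions to nonconstant variance in [10, 11]. The bound also covers fields, such as $\chi^2$ fields, that are maxima of Gaussian fields over an enlarged parameter space [23].

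The fields to which (1) is applied are usually test statistics computed from finitely many non-Gaussian observations. An extension beyond the Gaussian case was anticipated in [22]. However, the estimate there uses the independence of $f(x)$ from an auxiliary process, and the Borell–Tsirelson inequality. Neither is available in general.

The closest earlier work is that of Chamandy, Worsley, Taylor and Gosselin [9]. They computed saddlepoint approximations to the right side of (1) for averages of independent fields, and argued that it is close to the mean number of high local maxima. They also noted that exponential accuracy for the probability itself was known only in the Gaussian setting. Edgeworth expansions of the right side are given in [14], and leading order approximations of the left side in [17, 19]. For heavy tails, high excursion sets can have a quite different geometry [2].

Our main result, Theorem 3.3, removes the Gaussian assumption. To describe its principal consequence, let $\bar X_n$ be the mean of $n$ independent copies of a smooth $\mathbb R^k$-valued field $X$, and let

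$$
S_n(x)=F(x,\bar X_n(x)).
$$

Student, Hotelling and correlation statistics have this form. Under Cramér's condition and a nondegeneracy condition, Theorem 4.2 gives

$$
\mathrm P(\max S_n\ge a)=\big(1+O(e^{-cn})\big)\,\mathrm E\chi(\{S_n\ge a\}).
\tag{3}
$$

The level $a$ is not required to be small, and neither symmetry nor stationarity is assumed. In standard units, (3) concerns thresholds of order $\sqrt n$. For thresholds $1\ll u\ll\sqrt n$, Theorem 4.3 shows that (2) holds with exactly the Gaussian constant.

In applications the significance level is fixed and the search region is large. For stationary fields of finite range, Theorem 4.4 gives

$$
\mathrm P\Big(\max_{[0,L]^d}S_n<a\Big)=\exp(-\mathrm E\chi)+O(e^{-cn}),
\tag{4}
$$

uniformly in $L$.

These results hold at all admissible levels under a density assumption. For arbitrary laws, including discrete ones, they hold outside a superexponentially small set of levels. Some exclusion is natural, since a smooth path of positive probability can have an excursion set with no Euler characteristic.

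The reason for (3) is Jensen's inequality. Suppose that $X$ is scalar and that the law of $X(x)$ does not depend on $x$. The cheapest way to make $\bar X_n(x)$ large is to tilt the law of $X$ by $e^{\lambda X(x)}$. Let $h$ be the mean path under this tilt. The strict form of Jensen's inequality gives

$$
0=\log\mathrm E_{\rm tilt}\,e^{\lambda(X(y)-X(x))}\ge\lambda\big(h(y)-h(x)\big)+c|y-x|^2 .
$$

Thus $h$ has a single nondegenerate peak, whatever the law of $X$, and nearby paths have contractible excursion sets. Every other way of reaching the level is exponentially more expensive. To control $\chi$ on the remaining event we use a deterministic bound on Betti numbers, in place of the Kac–Rice formula. Large deviations were applied to the topology of Gaussian excursion sets in [1], and the bound on Betti numbers follows ideas of [8, 15, 24].

The method has two costs relative to [22]. We assume $C^\infty$ paths, and we compare our exponent with $\sigma_c^2$ only when $M$ has no boundary.

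Section 2 states the assumptions and describes the optimal paths. Section 3 proves the general theorem, and Section 4 treats sample means. Section 5 gives examples, the last of which shows that a tail condition is needed.

**2. Fields with a convex rate function.** Let $M$ be a compact $C^\infty$ manifold of dimension $d\ge1$, with or without boundary. We write $|x-y|$ for the distance in a fixed Euclidean embedding, scaled so that $M$ has diameter at most one, and $\|\cdot\|_j$ for the $C^j$ norm. Positive constants $c,C$ may change from line to line. A bound $e^{o(s_n)}$ is always an upper bound unless it appears in an equality for a probability.

Let $W_n$ be random elements of $C^2(M;\mathbb R^k)$, let $s_n\to\infty$, and put

$$
f_n(x)=F_n(x,W_n(x)).
$$

Given a rate function $I$ on $C^2(M;\mathbb R^k)$, define

$$
\Lambda(\omega)=\sup_h\{\langle\omega,h\rangle-I(h)\},\qquad I_x(z)=\inf\{I(h):h(x)=z\}.
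$$

For $\theta\in\mathbb R^k$, the functional $h\mapsto\theta\cdot h(x)$ is denoted by $\theta\delta_x$. For $\eta=\alpha\delta_x+\beta\delta_y$, set

$$
\|\eta\|^2=|\alpha+\beta|^2+|\beta|^2|x-y|^2 .
$$

ASSUMPTION 2.1.

(i) $W_n$ satisfies a large deviation principle in $C^2(M;\mathbb R^k)$ with speed $s_n$ and a convex good rate function $I$.

(ii) There are an open set $\mathcal O\supset\{(x,z):I_x(z)<\infty\}$ and $F\in C^2(\mathcal O)$ such that $F_n\to F$ in $C^2$ on each compact subset of $\mathcal O$.

(iii) $I_*=\inf\{I_x(z):F(x,z)\ge0\}$ lies in $(0,\infty)$. Call a pair $(x,z)$ attaining this infimum *optimal*. At every optimal pair, $I_x$ is finite near $z$ and $\nabla_zF(x,z)\ne0$.

(iv) Let $(x,z)$ be optimal, let $\theta$ be a subgradient of $I_x$ at $z$, and put $\omega=\theta\delta_x$. There is $c>0$ such that

$$
\Lambda(\omega)+\Lambda(\omega+\eta)\ge2\Lambda(\omega+\eta/2)+c\|\eta\|^2
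\tag{5}
$$

for all $y\in M$ and all $\eta=\alpha\delta_x+\beta\delta_y$ with $\|\eta\|\le1$.

These conditions play the following roles.

1. By (i), the infimum $I_*$ is attained, and $I_x$ is convex and lower semicontinuous. Hence
$$
I_x(z)=\sup_\theta\{\theta\cdot z-\Lambda(\theta\delta_x)\}.
\tag{6}
$$
2. Condition (ii) allows statistics with singularities, such as ratios. It also allows the threshold to depend on $n$.
3. Condition (iii) says that the event is rare, and that the level is not at the edge of what the field can reach.
4. Condition (iv) replaces the Gaussian requirement that correlations be less than one off the diagonal. It does not ask that $\Lambda$ be differentiable.

The search region $T$ is either $M$ itself or, when $M$ is a domain in $\mathbb R^d$, a convex polytope in the interior of $M$. In the second case we require that $x\in T$ for some optimal pair $(x,z)$. This is automatic when neither $F$ nor $I_x$ depends on $x$.

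2.1. *The shape of an optimal path.* For $I(h)<\infty$, write $g_h(y)=F(y,h(y))$.

LEMMA 2.2. *Under Assumption 2.1, suppose that $I(h)=I_*$ and $g_h(x)\ge0$. Then $g_h(x)=0$, and for some $c>0$,*

$$
g_h(y)\le-c|y-x|^2\qquad\text{for all }y\in M.
\tag{7}
$$

PROOF. The pair $(x,z)$ with $z=h(x)$ is optimal. By (iii), $I_x$ has a subgradient $\theta$ at $z$. With $\omega=\theta\delta_x$,

$$
I(h)=I_*=\langle\omega,h\rangle-\Lambda(\omega).
$$

Since $\Lambda(0)=0<I_*$, we have $\theta\ne0$. By the definition of $\Lambda$, the convex function

$$
B(\eta)=\Lambda(\omega+\eta)-\Lambda(\omega)-\langle\eta,h\rangle
$$

is nonnegative and vanishes at zero. By (5), $B(\eta)\ge2B(\eta/2)+c\|\eta\|^2$ when $\|\eta\|\le1$. Convexity along rays then gives

$$
B(\eta)\ge c\min(\|\eta\|^2,\|\eta\|)
\tag{8}
$$

for every $\eta$ supported on $x$ and one other point.

Fix $y\ne x$ and put $r=|y-x|\le1$. For $e\in\mathbb R^k$, formula (6) becomes

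$$
I_y(h(y)+e)=I_*+\sup_{\theta'}\{\theta'\cdot e-B(\theta'\delta_y-\omega)\}.
\tag{9}
$$

Let $\tau=\|\theta'\delta_y-\omega\|$, so that $\tau^2=|\theta'-\theta|^2+|\theta'|^2r^2$. Then $|\theta'|\le|\theta|+\tau$ and $\tau\ge|\theta|r/2$. If $|e|\le\varepsilon r^2$, then

$$
\theta'\cdot e\le\varepsilon(|\theta|+\tau)\min(1,4\tau^2/|\theta|^2)\le C\varepsilon\min(\tau^2,\tau).
$$

Choose $\varepsilon$ small, independently of $y$. By (8), the supremum in (9) is then at most $-cr^2$. Thus $I_y(h(y)+e)<I_*$, and the definition of $I_*$ yields

$$
F(y,h(y)+e)<0\qquad\text{whenever }|e|\le\varepsilon|y-x|^2.
\tag{10}
$$

Taking $e=0$ shows that $g_h<0$ off $x$, so $g_h(x)=0$ by continuity. For $y$ near $x$, take $e$ of length $\varepsilon r^2$ in the direction of $\nabla_zF(x,z)$. Then (10) gives (7) near $x$, and compactness gives it elsewhere. □

This is the only place where (iv) is used.

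2.2. *Stability of a single peak.*

LEMMA 2.3. *Suppose that $g\in C^2(M)$ vanishes at $x$ and satisfies (7), and let $\varepsilon>0$. For every $g'$ sufficiently close to $g$ in $C^2$, the set $\{g'\ge0\}\cap T$ is empty, or is contractible with diameter less than $\varepsilon$.*

PROOF. Given a neighborhood $V$ of $x$, all $g'$ close to $g$ are negative off $V$. This gives the bound on the diameter. It also settles the case $x\notin T$. If $T$ is a polytope containing $x$ we use Euclidean coordinates, and otherwise any chart in which $M$ is a space or a half-space.

Suppose that $\nabla g(x)=0$, as is the case at interior points. By (7), the Hessian is negative definite. This holds at a boundary point too, since a quadratic form takes the same value at $v$ and $-v$. Take $V$ to be a small ball or half-ball. Every nearby $g'$ is concave on $V$, so $\{g'\ge0\}\cap T$ is convex.

Otherwise $x\in\partial M$ and $T=M$. The inward derivative of $g$ is negative, and the Hessian of $g|_{\partial M}$ is negative definite. Take $V=V'\times[0,t_0]$, with $V'$ a small ball in $\partial M$. Every nearby $g'$ decreases in the last coordinate and is concave on $V'\times\{0\}$. Shrinking the last coordinate retracts $\{g'\ge0\}$ onto a convex set. □

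**3. Bounds on the error.** Put

$$
A_n(v)=\{x\in T:f_n(x)\ge v\},\qquad
\mathrm{Diff}_n(v)=\mathrm E\chi(A_n(v))-\mathrm P(A_n(v)\ne\varnothing).
$$

Let $\mathcal B$ be the closure in $C^2(M)$ of the set of $g$ for which $\{g\ge0\}\cap T$ is neither empty nor contractible. Define the *critical rate*

$$
I_c=\inf\{I(h):I(h)<\infty,\ g_h\in\mathcal B\}.
\tag{11}
$$

THEOREM 3.1. *Under Assumption 2.1, $I_c>I_*$. For every sequence $v_n\to0$,*

$$
\lim s_n^{-1}\log\mathrm P(A_n(v_n)\ne\varnothing)=-I_*,\qquad
\limsup s_n^{-1}\log\mathrm P(f_n-v_n\in\mathcal B)\le-I_c .
$$

PROOF. The map $h\mapsto g_h$ is continuous on the compact sublevel sets of $I$. So if $I_c$ is finite, it is attained at some $h$. Since $\max g_h\ge0$, we have $I_c\ge I_*$. If equality held, Lemmas 2.2 and 2.3 would give $g_h\notin\mathcal B$. Hence $I_c>I_*$.

Replacing $F_n$ by $F_n-v_n$, we may take $v_n=0$. Let $\mathcal C\subset C^2(M)$ be closed, and let $\alpha<\inf\{I(h):g_h\in\mathcal C\}$. By (ii), each $h$ with $I(h)\le\alpha$ has a neighborhood on which $F_n(\cdot,h'(\cdot))\notin\mathcal C$ for all large $n$. Finitely many of these neighborhoods cover $\{I\le\alpha\}$. The probability that $W_n$ lies outside their union is at most $e^{-s_n\alpha+o(s_n)}$. Taking $\mathcal C=\mathcal B$ and $\mathcal C=\{g:\max g\ge0\}$ gives both upper bounds.

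For the lower bound, take an optimal pair $(x,z)$ with $x\in T$. By (iii), $I_x$ is continuous at $z$, and there are points $z'$ arbitrarily near $z$ with $F(x,z')>0$. Apply the large deviation lower bound to the event that $W_n(x)$ lies in a small neighborhood of $z'$. □

3.1. *Betti numbers of excursion sets.* The faces of $T$ are its interior and boundary, or its relatively open faces if it is a polytope. For smooth $g$, let $\Sigma(g)$ be the set of critical values of the restrictions of $g$ to the faces. For $v\notin\Sigma(g)$, let $b_g(v)$ be the sum of the Betti numbers of $\{g\ge v\}\cap T$. For $v\in\Sigma(g)$, put $b_g(v)=\infty$.

LEMMA 3.2. *Let $j\ge2$ and $\delta=\min(1,\operatorname{dist}(v,\Sigma(g)))$. Then*

$$
b_g(v)\le C\big(1+\|g\|_j/\delta\big)^{d/j}.
\tag{12}
$$

*If $p\ge1$ and $j\ge2(p+1)d$, then*

$$
\int_{-1}^1(1+b_g(v))^p\,dv\le C(1+\|g\|_j).
\tag{13}
$$

*The constants do not depend on $g$.*

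PROOF. Fix a smooth triangulation of $T$, and subdivide it uniformly to mesh $\ell$. Lagrange interpolation of degree $j-1$ gives a continuous piecewise polynomial $\tilde g$ with $|\tilde g-g|\le C\|g\|_j\ell^j$. We can make this error at most $\delta/2$ using at most $C(1+\|g\|_j/\delta)^{d/j}$ simplices. On $T$,

$$
\{g\ge v+\delta/2\}\subset\{\tilde g\ge v\}\subset\{g\ge v-\delta/2\}.
$$

There is no critical value in $[v-\delta/2,v+\delta/2]$. Flowing along a vector field tangent to the faces therefore shows that the outer inclusion is a homotopy equivalence, and that both outer sets have the homotopy type of $\{g\ge v\}$. Hence $b_g(v)$ is at most the total Betti number of $\{\tilde g\ge v\}$.

In each simplex, the latter set is semialgebraic of bounded complexity, and so has bounded Betti numbers. Each simplex meets a bounded number of others. The Mayer–Vietoris inequalities now give (12); see [6] for both facts about Betti numbers.

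Yomdin's quantitative Sard theorem [24] states that the critical values of a $C^j$ function $g$ on a ball of dimension at most $d$ are covered by $C(1+\|g\|_j/t)^{d/j}$ intervals of length $t$. Apply it in finitely many charts of each face, and put $N=1+\|g\|_j$. The set $\Sigma(g)$ is null, and the levels in $[-1,1]$ with $\delta\le2^{-l}$ have measure at most $C2^{-l}(2^lN)^{d/j}$. By (12), the integral in (13) is at most

$$
C\sum_{l\ge0}2^{-l}(2^lN)^{(p+1)d/j}\le CN^{1/2}.\qquad\square
$$

3.2. *The main theorem.* Call a sequence of sets $\mathcal E_n\subset\mathbb R$ *negligible* if $s_n^{-1}\log\operatorname{Leb}(\mathcal E_n)\to-\infty$.

THEOREM 3.3. *Suppose that Assumption 2.1 holds, that $f_n$ is almost surely $C^\infty$ for large $n$, and that $\mathrm E\|f_n\|_j\le e^{o(s_n)}$ for each $j$. There are negligible sets $\mathcal E_n$ such that, whenever $v_n\to0$ and $v_n\notin\mathcal E_n$,*

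$$
\limsup s_n^{-1}\log|\mathrm{Diff}_n(v_n)|\le-I_c<-I_*=\lim s_n^{-1}\log\mathrm P\Big(\max_Tf_n\ge v_n\Big).
\tag{14}
$$

PROOF. Write $b_n=b_{f_n}$. By (13), we can choose $p_n\to\infty$ so slowly that

$$
\int_{-1}^1\mathrm E(1+b_n(v))^{p_n}\,dv\le e^{s_n}
$$

for large $n$. Let $\mathcal E_n$ be the set of $v\in[-1,1]$ at which the integrand exceeds $e^{s_n\sqrt{p_n}}$. By Markov's inequality these sets are negligible.

Off $\mathcal E_n$, the level is almost surely not critical, and $\|1+b_n(v)\|_{L^{p_n}}\le e^{s_n/\sqrt{p_n}}$. If $f_n-v\notin\mathcal B$, then $\chi(A_n(v))$ equals the indicator that $A_n(v)$ is nonempty. Hölder's inequality therefore gives

$$
|\mathrm{Diff}_n(v)|\le\mathrm E\big[(1+b_n(v))\mathbb 1_{\{f_n-v\in\mathcal B\}}\big]
\le e^{s_n/\sqrt{p_n}}\,\mathrm P(f_n-v\in\mathcal B)^{1-1/p_n}.
\tag{15}
$$

Now apply Theorem 3.1. □

The next result removes the exceptional levels.

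PROPOSITION 3.4. *In Theorem 3.3, suppose also that, uniformly in $n$ and $x$:*

(a) *$F_n$ and its first two derivatives grow at most polynomially in $z$, as does $1/|\nabla_zF_n|$ on $\{|F_n|\le1/2\}$;*

(b) *the density of $(W_n(x),\nabla W_n(x))$, and the mean of $\|W_n\|_2$, are at most $e^{o(s_n)}$.*

*Then (14) holds for every sequence $v_n\to0$.*

PROOF. Let $|v|\le1/4$, let $t$ be small, and put $R=t^{-\varepsilon}$. Suppose that $\|W_n\|_2\le R$, and that a face $S$ of dimension $i$ has a critical value within $t$ of $v$. Take a $t$-net of $S$ with at most $Ct^{-i}$ points. At one of these points,

$$
|f_n-v|+|\nabla(f_n|_S)|\le R^Ct .
\tag{16}
$$

Among jets of norm at most $R$, those satisfying (16) have Lebesgue measure at most $R^Ct^{i+1}$. To see this, cover the $z$-ball by cubes of side $R^{-C}$. By (a), on each cube that meets the constraint some partial derivative of $F_n$ stays above $R^{-C}$ in modulus. So the admissible $z$ have measure at most $R^Ct$. Given $z$, each of the $i$ tangential derivatives of $W_n$ is confined to a slab of width $R^Ct$.

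A union bound, (b) and Markov's inequality give

$$
\mathrm P\big(\operatorname{dist}(v,\Sigma(f_n))<t\big)\le e^{o(s_n)}(t^{1-C\varepsilon}+t^\varepsilon).
$$

Fix $\varepsilon$ small. Then a fixed negative moment of the distance is at most $e^{o(s_n)}$. By (12) with $j$ large and the Cauchy–Schwarz inequality, $\|1+b_n(v)\|_{L^p}\le e^{o(s_n)}$ for every fixed $p$. Use this in Hölder's inequality as in (15), and let $p\to\infty$. □

**4. Statistics built from sample means.** Let $X$ be a $C^\infty$ field on $M$ with values in $\mathbb R^k$ and mean $\mu$. Let $\bar X_n$ be the average of $n$ independent copies, and put $S_n=F(\cdot,\bar X_n(\cdot))$.

ASSUMPTION 4.1.

(a) $\mathrm Ee^{\delta\|X\|_3}<\infty$ for some $\delta>0$, and every $\|X\|_j$ has finite moments of all orders.

(b) The vectors $(X(x),X(y))$ for $x\ne y$, and $(X(x),\partial_vX(x))$ for $v\ne0$, have nonsingular covariance matrices.

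(c) $F$ is smooth on an open set containing all $(x,z)$ at which the Cramér rate of $X(x)$ is finite. For large $n$ the field $S_n$ is almost surely smooth, and $\mathrm E\|S_n\|_j\le e^{o(n)}$ for each $j$.

Condition (c) follows from (a) if $F$ is smooth everywhere with derivatives of polynomial growth. We speak of the *regular case* when, in addition, $1/|\nabla_zF|$ has polynomial growth and $(X(x),\nabla X(x))$ has a density bounded uniformly in $x$.

4.1. *Large deviations.* Let $I_x$ be the Cramér rate of $X(x)$. Call a level $a$ *admissible* if:

- $a>\max_xF(x,\mu(x))$, and $I_*(a)=\inf\{I_x(z):F(x,z)\ge a\}$ is finite;
- at every optimal pair, $\nabla_zF\ne0$ and $z$ is interior to the convex hull of the support of $X(x)$;
- $T$ contains the point $x$ of some optimal pair.

The condition on the convex hull is automatic if the law of $X(x)$ charges no hyperplane, since $I_x$ is then infinite on the boundary of the hull.

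THEOREM 4.2. *Under Assumption 4.1, let $J$ be a compact interval of admissible levels. There are $c>0$ and sets $\mathcal E_n$ with $n^{-1}\log\operatorname{Leb}(\mathcal E_n)\to-\infty$ such that, for large $n$ and all $a\in J\setminus\mathcal E_n$,*

$$
\Big|\mathrm P\Big(\max_TS_n\ge a\Big)-\mathrm E\chi(\{S_n\ge a\}\cap T)\Big|\le e^{-cn}\,\mathrm P\Big(\max_TS_n\ge a\Big).
$$

*In the regular case one can take $\mathcal E_n=\varnothing$.*

PROOF. Take $W_n=\bar X_n$, $s_n=n$ and $F_n=F-a$. By (a),

$$
\mathrm P(\|\bar X_n\|_3>R)\le e^{-n(\delta R-C)}.
$$

Balls of $C^3$ are relatively compact in $C^2$, so the sequence is exponentially tight. Together with the weak Cramér theorem in Banach spaces [12, Theorem 6.1.3], this gives Assumption 2.1(i). By contraction and Cramér's theorem on the line, $\Lambda(\omega)=\log\mathrm Ee^{\langle\omega,X\rangle}$. Conditions (ii) and (iii) follow from (c) and admissibility.

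We verify (iv). Let $\mathrm Q$ be the law of $X$ tilted by $e^{\langle\omega,X\rangle}$. Put $Y=\langle\eta,X\rangle$ and $U=e^{Y/2}$. We may assume $\Lambda(\omega+\eta)<\infty$, and then

$$
\Lambda(\omega)+\Lambda(\omega+\eta)-2\Lambda(\omega+\eta/2)=\log\Big(1+\frac{\operatorname{Var}_{\mathrm Q}U}{(\mathrm E_{\mathrm Q}U)^2}\Big).
\tag{17}
$$

The normalized variables $Y/\|\eta\|$ have the form

$$
\gamma\cdot X(x)+\gamma'\cdot\frac{X(y)-X(x)}{|y-x|},\qquad|\gamma|^2+|\gamma'|^2=1.
$$

Together with their limits $\gamma\cdot X(x)+\gamma'\cdot\partial_vX(x)$, they form a compact family of functionals on $C^2$. By (b), none of them is almost surely constant, under $\mathrm P$ or under the equivalent law $\mathrm Q$. By compactness there is $R$ such that, with $G=\{\|X\|_2\le R\}$,

$$
\operatorname{Var}_{\mathrm Q}(Y\mid G)\ge c\|\eta\|^2 .
$$

For $\|\eta\|\le1$, there is a constant $K$ with $K^{-1}\le U\le K$ on $G$. Hence $\operatorname{Var}_{\mathrm Q}U\ge c\|\eta\|^2$. If $\mathrm E_{\mathrm Q}U\le2K$, then (17) gives (5). If $\mathrm E_{\mathrm Q}U>2K$, then $\operatorname{Var}_{\mathrm Q}U\ge\mathrm Q(G)(\mathrm E_{\mathrm Q}U)^2/4$, and (5) follows again.

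Theorem 3.3 now applies at each $a\in J$. Its exceptional sets were built from the Betti numbers of $S_n$ alone, so they can be chosen once for all of $J$. If no uniform $c$ existed, a convergent sequence of violating levels would contradict (14).

In the regular case, the density of the jet of $\sqrt n\,\bar X_n$ is bounded uniformly in $n$ [7]. Proposition 3.4 therefore applies. □

4.2. *Moderate deviations and the critical variance.* Suppose that $T=M$ has no boundary, that $F(x,\mu(x))=0$, and that

$$
\zeta(x)=\nabla_zF(x,\mu(x))\cdot(X(x)-\mu(x))
$$

has unit variance. Let $\rho$ be the correlation function of $\zeta$, and choose frames $\partial_1,\dots,\partial_d$ in which $\nabla\zeta$ has identity covariance. Following [22], set

$$
L_{x,y}g=\frac{g(y)-\rho(x,y)g(x)-\sum_i\operatorname{Cov}(\zeta(y),\partial_i\zeta(x))\,\partial_ig(x)}{1-\rho(x,y)},
\qquad
\sigma_c^2=\sup_{x\ne y}\operatorname{Var}(L_{x,y}\zeta).
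$$

THEOREM 4.3. *In this setting, let Assumption 4.1 hold, and let $u_n\to\infty$ with $u_n=o(\sqrt n)$. Let $\mathrm{Diff}$ refer to the field $\sqrt n\,S_n$. In the regular case,*

$$
\liminf-u_n^{-2}\log|\mathrm{Diff}(u_n)|\ge\frac12+\frac1{2\sigma_c^2},\qquad
\lim-u_n^{-2}\log\mathrm P(\max\sqrt n\,S_n\ge u_n)=\frac12 .
$$

*In general, if $\limsup_n\mathrm E\|\sqrt n\,S_n\|_j<\infty$ for each $j$, the same holds at the levels $u_n(1+v_n)$, for $v_n\to0$ outside sets that are negligible at speed $u_n^2$.*

PROOF. Put $a_n=u_n/\sqrt n$, $s_n=u_n^2$, $W_n=(\bar X_n-\mu)/a_n$ and

$$
F_n(x,w)=a_n^{-1}F(x,\mu(x)+a_nw)-1 .
$$

Then $F_n\to\nabla_zF(x,\mu(x))\cdot w-1$ locally in $C^2$.

Embedding a Hilbertian Sobolev space in $C^j$ shows that $\|\sqrt n(\bar X_n-\mu)\|_j$ is bounded in $L^2$. Yurinskii's Bernstein inequality for the norm of a sum about its mean [25] then gives, for fixed $R$ and large $n$,

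$$
\mathrm P(\|W_n\|_3>R)\le e^{-cR^2s_n}.
$$

Thus $W_n$ is exponentially tight. By Taylor expansion,

$$
s_n^{-1}\log\mathrm Ee^{s_n\langle\omega,W_n\rangle}\to\tfrac12\operatorname{Var}\langle\omega,X\rangle .
$$

The Gärtner–Ellis theorem in the form [12, Corollary 4.6.14] gives (i), with this quadratic form as $\Lambda$. Condition (iii) holds with $I_*=1/2$, and (iv) follows from the compactness argument above. So Theorem 3.3 applies. In the regular case its moment condition follows from polynomial growth, and Proposition 3.4 applies by [7].

It remains to bound $I_c$. Consider the $C^2$ functions having, at nonnegative levels, either two critical points or a degenerate critical point. This set is closed. By Morse theory, a function outside it has an empty or contractible excursion set. So it contains $\mathcal B$.

Let $g_h\in\mathcal B$ and put $g=g_h+1$. Then $g$ has a critical point $x$, with $t=g(x)\ge1$, at which either the Hessian is degenerate or $g(y)\ge t$ for some $y\ne x$. In both cases $\sup_yL_{x,y}g\ge t$; in the first, let $y\to x$ along a null direction.

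The variables $\zeta(x)$ and $L_{x,y}\zeta$ are uncorrelated. Testing $I=\Lambda^*$ against the functional $g\mapsto tg(x)+\beta L_{x,y}g$ gives

$$
I(h)\ge\tfrac12t^2+\beta L_{x,y}g-\tfrac12\beta^2\sigma_c^2 .
$$

Optimizing over $y$ and $\beta>0$ yields $I_c\ge\frac12+\frac1{2\sigma_c^2}$. □

When $X$ is scalar and Gaussian and $F(x,z)=z$, this is (2).

4.3. *Search regions of arbitrary size.*

THEOREM 4.4. *Let $X$ be stationary on $\mathbb R^d$, with independent restrictions to sets more than distance one apart, and let $F$ not depend on $x$. Suppose that the hypotheses of Theorem 4.2 hold on every ball. Put $A=\{S_n\ge a\}\cap[0,L]^d$. There are $c>0$ and sets $\mathcal E_n$ as in that theorem such that, for large $n$, all $a\in J\setminus\mathcal E_n$ and all integers $L\ge1$,*

$$
\big|\mathrm P(A=\varnothing)-e^{-\mathrm E\chi(A)}\big|\le e^{-cn}\min(1,\mathrm E\chi(A)).
$$

PROOF. Tile $[0,L]^d$ by unit cubes $Q$. Let $Q^+$ be the box of points of $[0,L]^d$ within $\ell^\infty$ distance $10$ of $Q$. Up to translation there are finitely many such boxes, and by stationarity every point is optimal.

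Call a set *small* if it is contractible and has diameter less than one. Let $G_Q$ be the event that $A\cap Q^+$ is empty or small. By Lemma 2.3, the proofs in Section 3 are unchanged if "contractible" is replaced by "small" in the definition of $\mathcal B$. Thus, uniformly in $a\in J\setminus\mathcal E_n$,

$$
\mathrm E\Big[\Big(1+\sum_Sb(A\cap S)\Big)\mathbb 1_{G_Q^c}\Big]\le e^{-n(I_*+c)},\qquad
\mathrm P(A\cap Q\ne\varnothing)=e^{-nI_*+o(n)}.
\tag{18}
$$

Here $I_*=I_*(a)$, $b$ is the total Betti number, and $S$ runs over the closed faces of $Q$.

Let $Y_Q$ indicate that some small component of $A$ has its lexicographically first point in $Q$, with shared faces assigned by a fixed rule. Put $N=\sum Y_Q$ and $\lambda=\mathrm EN$. On $G_Q$, a component that meets $Q$ is small and is the only component meeting $Q^+$. Hence (18) gives $\lambda\ge L^de^{-nI_*-o(n)}$.

Delete from $A$ one such small component for each $Q$ with $Y_Q=1$. The remainder has Euler characteristic $\chi(A)-N$, and it meets no cube for which $G_Q$ occurs. Inclusion–exclusion over faces and (18) give

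$$
|\mathrm E\chi(A)-\lambda|\le\lambda e^{-cn},\qquad\mathrm P(N=0,\ A\ne\varnothing)\le\lambda e^{-cn}.
\tag{19}
$$

The variable $Y_Q$ is determined by the field within distance $2$ of $Q$. It is therefore independent of the family of $Y_{Q'}$ with $Q'$ at $\ell^\infty$ distance greater than $5$. For any other $Q'\ne Q$, the event $Y_QY_{Q'}=1$ implies $G_Q^c$.

The Stein–Chen bound [4, Theorem 1] states that $|\mathrm P(N=0)-e^{-\lambda}|$ is at most $\min(1,\lambda^{-1})$ times the sum, over neighboring pairs, of $\mathrm EY_Q\,\mathrm EY_{Q'}$ and, for $Q\ne Q'$, of $\mathrm EY_QY_{Q'}$. By (18) this sum is at most $\lambda e^{-cn}$, so

$$
|\mathrm P(N=0)-e^{-\lambda}|\le e^{-cn}\min(1,\lambda).
$$

If $\lambda\le n$, combine this with (19). If $\lambda>n$, both $\mathrm P(A=\varnothing)\le\mathrm P(N=0)$ and $e^{-\mathrm E\chi(A)}$ are exponentially small. □

By additivity and stationarity, $\mathrm E\chi(A)$ is a polynomial in $L$ of degree at most $d$. So $d+1$ local quantities determine the distribution function of the maximum, to this accuracy, on cubes of every size.

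**5. Examples.**

5.1. *Student fields with non-Gaussian noise.* Let $Z$ be a centered scalar $C^\infty$ field with $\mathrm E\exp(\delta\|Z\|_3^2)<\infty$, and with all moments of every $\|Z\|_j$ finite. Suppose that $(Z(x),Z(y))$ for $x\ne y$, and $(Z(x),\partial_vZ(x))$ for $v\neq0$, have densities. Suppose also that the density of $Z(x)$ is bounded uniformly in $x$.

Take $X=(Z,Z^2)$ and $F(z)=z_1/\sqrt{z_2}$ on $\{z_2>0\}$. Student's statistic is an increasing function of $S_n$, namely

$$
t_n=\sqrt{n-1}\,S_n/\sqrt{1-S_n^2}.
$$

Assumption 4.1(b) holds because a nonconstant polynomial of a vector with a density is not almost surely constant.

For (c), let $V_n$ be the second coordinate of $\bar X_n$. If $V_n(x)\le2\varepsilon^2$, then at least half of the observations at $x$ have modulus at most $2\varepsilon$. Using an $\varepsilon^3$-net, we obtain

$$
\mathrm P(\min V_n\le\varepsilon^2)\le\mathrm P(\|V_n\|_1>c/\varepsilon)+C\varepsilon^{-3d}(C\varepsilon)^{n/2}.
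$$

Each negative moment of $\min V_n$ is therefore bounded for large $n$. This gives (c), and also the moment condition of Theorem 4.3.

With $T=M$, every $a\in(0,1)$ is admissible. Indeed, the law of $X(x)$ charges no line, and conditioning $Z(x)$ on a short positive interval brings $F$ close to one at finite cost. Theorem 4.2 thus validates (1) for Student fields at thresholds $a\sqrt{(n-1)/(1-a^2)}$, for every $a\in(0,1)$ outside the exceptional sets, however skewed the noise.

5.2. *Likelihood ratios.* Let $(p_x)_{x\in M}$ be a smooth family of densities, and let the data have density $q$. Put $X(x)=\log(p_x/q)$, with $\mathrm Ee^{X(x)}=1$. Assume 4.1(a), and that $\mathrm Ee^{(1+\delta)X(x)}<\infty$ for every $x$.

Let $a>0$ be a value of the Kullback–Leibler divergence $K(p_x\|q)$. Suppose that at every $x$ with $K(p_x\|q)=a$, the parameter is identifiable and the Fisher information is positive definite.

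Here the conclusion of Lemma 2.2 can be checked directly. Since $\Lambda(\delta_x)=0$, we have $I_x(z)\ge z$, with equality at $z=K(p_x\|q)$. Hence $I_*=a$. If an optimal path $h$ reaches $a$ at $x$, then $h$ is a subgradient of $\Lambda$ at $\delta_x$. By Hölder's inequality $\Lambda$ is finite and differentiable there, so $h$ is the mean of $X$ under $p_x$:

$$
h(y)=a-K(p_x\|p_y).
$$

This gives (7). Theorem 3.3 therefore applies to the event that the maximal log likelihood ratio exceeds $na$.

Identifiability at the null is not needed. This covers searches for a signal of unknown location, where Euler characteristics are used to correct for the "look elsewhere" effect [13].

5.3. *Polynomials in Gaussian fields.* Let $Y$ be a smooth $\mathbb R^k$-valued Gaussian field with arbitrary mean and cross-covariances. Suppose that $(Y(x),Y(y))$ for $x\ne y$, and $(Y(x),\nabla Y(x))$, are nondegenerate. Let $H$ be a homogeneous polynomial of degree $m\ge1$ that takes a positive value.

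Take $T=M$, $W=Y/u^{1/m}$, $s=u^{2/m}$ and $F=H-1$. Assumption 2.1 holds with quadratic $\Lambda$. Euler's identity gives $|\nabla H(z)|\ge m/(2|z|)$ where $H\ge1/2$, so Proposition 3.4 applies. For all large $u$, the approximation (1) for $f=H(Y)$ therefore has relative error at most $\exp(-cu^{2/m})$.

For $m=1$ this covers an arbitrary variance function, with no condition on the set where it is maximal; compare [10, 11]. For $m\ge2$ it covers products, indefinite quadratic forms and determinants of Gaussian fields. For independent, identically distributed components, the right side of (1) is the quantity computed by the Gaussian kinematic formula [21].

5.4. *A tail condition is needed.* Let $M$ be the circle, let $F(x,z)=z$, and let $X(x)=G(x)+\eta\cos2x$. Here $G$ is a centered, smooth, nondegenerate Gaussian process. The variable $\eta$ is independent of $G$ and symmetric, with $\mathrm P(\eta>t)\sim t^{-\alpha}$ for some $\alpha>2$.

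For fixed $t>0$, Nagaev's theorem [16] gives $\mathrm P(|\bar\eta_n|>t)\sim2n(nt)^{-\alpha}$. On the other hand, $\mathrm P(\|\bar G_n\|_0\ge\varepsilon)$ is exponentially small. Hence, for $a>0$,

$$
\mathrm P(\max\bar X_n\ge a)\sim\mathrm P(|\bar\eta_n|>a).
$$

If $|\bar\eta_n|>a+\varepsilon$ and $\|\bar G_n\|_0<\varepsilon<a$, the excursion set has at least two components. On the circle $\chi$ is nonnegative, so letting $\varepsilon\to0$ gives

$$
\liminf_{n\to\infty}\frac{\mathrm E\chi(\{\bar X_n\ge a\})}{\mathrm P(\max\bar X_n\ge a)}\ge2 .
$$

Thus no fixed number of finite moments can replace Cramér's condition in Theorem 4.2.

## REFERENCES

[1] Adler, R. J., Moldavskaya, E. and Samorodnitsky, G. (2014). On the existence of paths between points in high level excursion sets of Gaussian random fields. *Ann. Probab.* **42** 1020–1053.

[2] Adler, R. J., Samorodnitsky, G. and Taylor, J. E. (2013). High level excursion set geometry for non-Gaussian infinitely divisible random fields. *Ann. Probab.* **41** 134–169.

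[3] Adler, R. J. and Taylor, J. E. (2007). *Random Fields and Geometry.* Springer.

[4] Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: The Chen–Stein method. *Ann. Probab.* **17** 9–25.

[5] Azaïs, J.-M. and Wschebor, M. (2008). A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail. *Stochastic Process. Appl.* **118** 1190–1218.

[6] Basu, S., Pollack, R. and Roy, M.-F. (2006). *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer.

[7] Bobkov, S. G. and Chistyakov, G. P. (2014). Bounds on the maximum of the density for sums of independent random variables. *J. Math. Sci.* **199** 100–106.

[8] Buhovsky, L., Payette, J., Polterovich, I., Polterovich, L., Shelukhin, E. and Stojisavljević, V. (2022). Coarse nodal count and topological persistence. Preprint.

[9] Chamandy, N., Worsley, K. J., Taylor, J. and Gosselin, F. (2008). Tilted Euler characteristic densities for central limit random fields, with application to "bubbles". *Ann. Statist.* **36** 2471–2507.

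[10] Cheng, D. (2023). The expected Euler characteristic approximation to excursion probabilities of smooth Gaussian random fields with general variance functions. arXiv:2309.05627.

[11] Cheng, D. and Xiao, Y. (2016). The mean Euler characteristic and excursion probability of Gaussian random fields with stationary increments. *Ann. Appl. Probab.* **26** 722–759.

[12] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

[13] Gross, E. and Vitells, O. (2010). Trial factors for the look elsewhere effect in high energy physics. *Eur. Phys. J. C* **70** 525–530.

[14] Kuriki, S. and Matsubara, T. (2023). Asymptotic expansion of the expected Minkowski functional for isotropic central limit random fields. *Adv. in Appl. Probab.* **55**.

[15] Lerario, A. and Stecconi, M. (2021). What is the degree of a smooth hypersurface? *J. Singul.* **23**.

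[16] Nagaev, S. V. (1979). Large deviations of sums of independent random variables. *Ann. Probab.* **7** 745–789.

[17] Nardi, Y., Siegmund, D. O. and Yakir, B. (2008). The distribution of maxima of approximately Gaussian random fields. *Ann. Statist.* **36** 1375–1403.

[18] Piterbarg, V. I. (1996). *Asymptotic Methods in the Theory of Gaussian Processes and Fields.* Amer. Math. Soc.

[19] Rabinowitz, D. and Siegmund, D. (1997). The approximate distribution of the maximum of a smoothed Poisson random field. *Statist. Sinica* **7** 167–180.

[20] Takemura, A. and Kuriki, S. (2002). On the equivalence of the tube and Euler characteristic methods for the distribution of the maximum of Gaussian fields over piecewise smooth domains. *Ann. Appl. Probab.* **12** 768–796.

[21] Taylor, J. E. (2006). A Gaussian kinematic formula. *Ann. Probab.* **34** 122–158.

[22] Taylor, J., Takemura, A. and Adler, R. J. (2005). Validity of the expected Euler characteristic heuristic. *Ann. Probab.* **33** 1362–1396.

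[23] Taylor, J. E. and Worsley, K. J. (2008). Random fields of multivariate test statistics, with applications to shape analysis. *Ann. Statist.* **36** 1–27.

[24] Yomdin, Y. (1983). The geometry of critical and near-critical values of differentiable mappings. *Math. Ann.* **264** 495–515.

[25] Yurinskii, V. V. (1976). Exponential inequalities for sums of random vectors. *J. Multivariate Anal.* **6** 473–499.
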